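\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,hyperref}

\title{Hall's ray in the multiplicative Markoff--Lagrange spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\begin{document}
\begin{abstract}
The multiplicative Markoff--Lagrange spectrum of a real number $\alpha>1$ consists of the upper limits of the distance from $\xi\alpha^n$ to the nearest integer.
We prove that it contains a nontrivial interval ending at $1/2$, the analogue of Hall's ray, if and only if no power of $\alpha$ is an integer.
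In this case, every closed subset of the circle that contains a long enough arc is the set of limit points of some sequence $\xi\alpha^n$ modulo~$1$.
For transcendental~$\alpha$, the ray begins between $1/(2\alpha+2)$ and $1/(\alpha-1)$.
For $\alpha=p/q$ with $p>2q^2+q$, it begins exactly at $1/(2q)$.
For a Salem number, the spectrum is the union of the ray and a countable dense set, and so it is not closed.
\end{abstract}
\maketitle

\section{Introduction}
Let $\alpha>1$ be a real number, and let $\|x\|$ be the distance from $x$ to the nearest integer.
The subject of this paper is the \emph{multiplicative Markoff--Lagrange spectrum}
\[
\cL_\alpha := \{\ell_\alpha(\xi) \,:\, \xi\in\R\}, \quad\mbox{with}\quad \ell_\alpha(\xi) := \limsup\nolimits_{n\to\infty}\|\xi\alpha^n\|.
\]
Its largest element is $1/2$, the value of $\ell_\alpha$ at almost all~$\xi$.
The classical Lagrange spectrum contains a half-line \cite{Hall}, whose origin was computed by Freiman \cite{Freiman}.
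The counterpart of Freiman's constant is
\[
t_\alpha := \inf\big\{t\le\tfrac12 \,:\, \big[t,\tfrac12\big]\subseteq\cL_\alpha\big\},
\]
and we say that $\cL_\alpha$ has a \emph{Hall ray} if $t_\alpha<1/2$.

For integer bases, the discrete part and the smallest accumulation point of $\cL_\alpha$ are known \cite{Dubickas,AK}, and Kaneko and Steiner \cite{KS} derive them from a theory of words that are maximal in their shift orbits.
Akiyama and Kaneko \cite{AK} proved that $\cL_\alpha$ is closed for Pisot numbers, that it contains no interval for integers, and that it contains an interval for quadratic units $\alpha\ge3$; see \cite{AKK} for extensions to linear recurrences under conditions on the roots.
These results use a symbolic coding of the sequences modulo~$1$.
For rational or transcendental bases, one does not know which codes come from a real number~$\xi$.
This is the difficulty in Mahler's problem on $\xi(3/2)^n$ \cite{Mahler} and in Hardy's question whether $\|\xi\alpha^n\|$ can tend to~$0$ with $\xi\ne0$ and $\alpha$ transcendental.
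For such bases, there are lower bounds for the range of the sequence \cite{FLP,Dubickas} and constructions that confine it to an arc \cite{Tijdeman,Pollington,deMathan}; see \cite{Bugeaud} for a survey.
We know of no earlier result giving an interval in $\cL_\alpha$ for a rational, Salem or transcendental base.

We also consider the set $\Lambda_\alpha(\xi)$ of all limit points of $(\xi\alpha^n)_{n\ge0}$ in $\TT=\R/\Z$.
Call $\lambda\in(0,1)$ a \emph{universal length} for $\alpha$ if every closed set $F\subseteq\TT$ that contains an arc of length~$\lambda$ is equal to $\Lambda_\alpha(\xi)$ for some $\xi\in\R$.
Taking $F=[-t,t]$, we see that
\begin{equation}\label{e:universal}
\big[\tfrac\lambda2,\tfrac12\big]\subseteq\cL_\alpha \quad\mbox{for each universal length $\lambda$}.
\end{equation}

Section~\ref{sec:basic} contains lower bounds for $t_\alpha$ and other basic facts.
In Section~\ref{sec:ray}, we prove the main result: a Hall ray and a universal length exist precisely when no power of $\alpha$ is an integer.
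In Section~\ref{sec:beginning}, we locate the beginning of the ray by a random rounding process.
We obtain $t_\alpha\le1/(\alpha-1)$ for all transcendental~$\alpha$, and the exact value $t_{p/q}=1/(2q)$ for $p>2q^2+q$.
Section~\ref{sec:salem} shows that, for Salem numbers, the spectrum below the ray is countable and dense.
Examples and the questions that remain open are in Section~\ref{sec:examples}.

\section{Basic properties of the spectrum}\label{sec:basic}
We begin with two obstructions to intervals in~$\cL_\alpha$.
The first one is classical (see \cite{Bugeaud}), and the second one extends the absence of intervals for integer bases \cite{AK}.
Write $\langle x\rangle$ for the representative of $x$ modulo~$1$ in $[-\frac12,\frac12)$.

\begin{proposition}\label{p:lower}
For every $\alpha>1$, only countably many $\xi$ satisfy $\ell_\alpha(\xi)<\frac1{2\alpha+2}$.
If $\alpha^k=p/q$ with positive integers $k,p,q$, then the closure of $\cL_\alpha\cap[0,\frac1{2q}]$ has Lebesgue measure zero.
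\end{proposition}

\begin{proof}
If $\ell_\alpha(\xi)<\frac1{2\alpha+2}$, then the integers $x_n$ nearest to $\xi\alpha^n$ satisfy $|x_{n+1}-\alpha x_n|<\frac12$ for all large~$n$.
Thus a single pair $(n,x_n)$ determines all later terms, and hence $\xi=\lim x_n\alpha^{-n}$.

For the second statement, we can assume that $k=1$ because $\ell_\alpha(\xi)=\max_{0\le j<k}\ell_{\alpha^k}(\xi\alpha^j)$.
Fix $0<\tau<\frac1{2q}$, and let $K$ be the set of first terms of the sequences $(y_n)_{n\ge0}$ in $[-\tau,\tau]$ with $y_{n+1}-\alpha y_n\in\frac1q\Z$ for all~$n$.
This set is compact and symmetric.
If $\ell_\alpha(\xi)<\tau$, then $\langle\xi\alpha^n\rangle\in K$ for all large~$n$, thus $\ell_\alpha(\xi)\in K$.
It remains to show that $K$ has measure zero.

Since $\gamma:=\frac1q-2\tau>0$, the term $y_0$ determines~$y_1$.
This defines a map $T:K\to K$ such that $Ty-Ty'=\alpha(y-y')$ whenever $\alpha|y-y'|<\gamma$.
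Each interval in $K$ is therefore mapped onto an interval in $K$ that is $\alpha$ times as long, hence $K$ has empty interior.
Suppose that $y$ is a Lebesgue density point of~$K$.
As $T^n$ is affine on $K\cap(y-\gamma\alpha^{-n},y+\gamma\alpha^{-n})$, the density of $K$ in $(T^ny-\gamma,T^ny+\gamma)$ tends to~$1$.
By compactness, $K$ has full measure in some interval.
Then $K$ contains this interval, a contradiction.
\end{proof}

Limit sets will be constructed by nested intervals.

\begin{lemma}\label{l:nested}
Let $F\subseteq\TT$ be closed and nonempty, and let $\cJ$ be a nonempty family of compact intervals in~$\R$.
Suppose that, for all $J\in\cJ$, $z\in F$, $\eps>0$, there are $N\ge1$ and $J'\in\cJ$ such that $\alpha^{-N}J'\subseteq J$ and, for each $y\in\alpha^{-N}J'$, all the points $y\alpha^n$, $0\le n<N$, are within $\eps$ of~$F$ modulo~$1$, and one of them is within $\eps$ of~$z$.
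Then $F=\Lambda_\alpha(\xi)$ for some~$\xi$.
\end{lemma}

\begin{proof}
Take a sequence $(z_i)_{i\ge1}$ in $F$ whose set of limit points is~$F$.
Starting with any $J_1\in\cJ$, apply the hypothesis to $(J_i,z_i,1/i)$ to get $N_i$ and~$J_{i+1}$.
The intervals $\alpha^{-N_1-\dots-N_i}J_{i+1}$ are nested, and a common point $\xi$ satisfies $\Lambda_\alpha(\xi)=F$.
\end{proof}

Let $\Omega$ be the closure of $\{(y\alpha^n)_{n\in\Z} : y\in\R\}$ in $\TT^\Z$; it is a compact shift-invariant group.
By Kronecker's theorem, $\Omega=\TT^\Z$ if $\alpha$ is transcendental.
If $\alpha$ is algebraic, with primitive minimal polynomial $P(X)=a_dX^d+\dots+a_0\in\Z[X]$, $a_d>0$, then Kronecker's theorem and Gauss's lemma give that
\[
\Omega=\{\omega\in\TT^\Z \,:\, a_d\omega_{n+d}+\dots+a_0\omega_n=0\ \mbox{for all}\ n\in\Z\}.
\]
We put $a=a_d$ in the algebraic case, and $a=\infty$, $1/a=0$ in the transcendental case.
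Let
\[
\Omega_m:=\{\delta\in\Omega \,:\, \delta_n=0\ \mbox{for all}\ n\le m\}.
\]
Since $\TT$ is divisible, the recurrence can always be solved forwards, thus
\begin{equation}\label{e:free}
\{\delta_{m+1} \,:\, \delta\in\Omega_m\}=\tfrac1a\Z/\Z,
\end{equation}
where the right hand side means $\TT$ if $a=\infty$.
Correcting one coordinate after the other, we see that, for all $\omega\in\Omega$ and all closed arcs $I_n$ of length at least $1/a$,
\begin{equation}\label{e:steer}
\mbox{there is $\delta\in\Omega_m$ such that $\omega_n+\delta_n\in I_n$ for all $n>m$}.
\end{equation}

\section{Existence of Hall's ray}\label{sec:ray}
The bases with a Hall ray are characterized as follows.

\begin{theorem}\label{t:main}
For a real number $\alpha>1$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\alpha^k\notin\Z$ for all $k\ge1$.
\item[(ii)] There is a universal length for~$\alpha$.
\item[(iii)] $\cL_\alpha$ contains $[t,\frac12]$ for some $t<\frac12$.
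\item[(iv)] $\cL_\alpha$ is not a Lebesgue null set.
\end{enumerate}
\end{theorem}

To prove (ii), we have to visit a prescribed point of a small arc, with arbitrary precision, while avoiding the arc at all other times.
Mere avoidance is provided by a construction that goes back to \cite{Khintchine,Pollington,deMathan}; we prove the version that we need.
Call a family $(b_j)$ of complex numbers \emph{sparse} if $\inf_j|b_j|>0$ and the number of $j$ with $x\le|b_j|\le2x$ is bounded uniformly in $x>0$.

\begin{lemma}\label{l:avoid}
Let $(b_j)$ be sparse.
There is $\eta_0>0$ such that, for each $r>0$, there are $\eta>0$ and a finite set $E$ of indices with the following property.
For every choice of real numbers~$c_j$, every closed disc of radius~$r$ in $\CC$ contains a point $w$ with
\[
\|\re(b_jw)+c_j\|\ge\eta\ \ \mbox{for all}\ j, \qquad \|\re(b_jw)+c_j\|\ge\eta_0\ \ \mbox{for all}\ j\notin E.
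\]
\end{lemma}

\begin{proof}
Put $f_j(w)=\re(b_jw)+c_j$.
In a disc of radius~$s$, the points with $\|f_j\|\le\theta$ have proportion at most $3\theta(1+\frac1{s|b_j|})$.
Apply this to the concentric disc of radius $s/2$, with $\theta=2s'|b_j|$ and $s'\le s/2$.
It follows that each disc of radius $s$ contains a closed disc of radius $s'$ on which $\|f_j\|\ge s'|b_j|$ for all $j$ in a given set~$B$, provided that
\begin{equation}\label{e:sum}
\sum\nolimits_{j\in B}6s'\big(|b_j|+2/s\big)<1.
\end{equation}
For $s'=s/R$ and $B=\{j:\frac1{Rs}<|b_j|\le\frac1s\}$, the sum is $O(\frac{\log R}R)$, uniformly in~$s$.
For $s=r$, $s'=s_0$ and $B=E:=\{j:|b_j|\le\frac1{Rs_0}\}$, it is $O(\frac1R)+O(\frac{s_0}r\log\frac1{s_0})$.
Hence \eqref{e:sum} holds in both cases if $R$ is large, independently of~$r$, and $s_0$ is small.
Using the second case once and then the first case with $s=s_0R^{-i}$, $i\ge0$, we get nested discs.
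Their common point satisfies the lemma with $\eta_0=R^{-2}$ and $\eta=\min(\eta_0,s_0\inf_j|b_j|)$.
\end{proof}

The main step is the next proposition, in which
\[
W_\rho:=\{\delta\in\Omega \,:\, \|\delta_n\|\le\rho\ \mbox{for all}\ n\le0\}.
\]
We have no control over the point $\omega$ that it provides, but we can choose $\delta$ after $\omega$ is known.
In the proof, arbitrarily many orbits avoid an arc simultaneously, because they are arranged to form at most two clusters at each time.

\begin{proposition}\label{p:main}
For every $\alpha>1$, there is $\rho>0$ such that the following holds for each $r>0$ and all sufficiently small $\eta>0$.
Let $c\in\TT$, $y_0\in\R$.
Then there is $\omega\in\Omega$ such that, for all $\delta\in W_\rho$, $m\ge1$, $\eps>0$, there are $N\ge1$ and $y\in[y_0-r,y_0+r]$ with
\begin{gather}
\|y\alpha^n-c\|\ge\eta \quad\mbox{for all}\ 0\le n\le N, \label{e:past}\\
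\|y\alpha^{N+n}-\omega_n-\delta_n\|\le\eps \quad\mbox{for all}\ 1\le n\le m. \label{e:future}
\end{gather}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{l:avoid}, with radius $r/2$, to the family in which each $\alpha^n$, $n\ge0$, occurs twice, and put $\rho=\eta_0/3$.
For all small $\eta\le\rho$, we get $n_0$ such that, for any sequence $(c_n)$ in~$\TT$, there is a real $x$ with $|x-y_0|\le r/2$ and
\begin{equation}\label{e:two}
\|x\alpha^n-c\|\ge2\eta\ \ (n\ge0), \qquad \min\big(\|x\alpha^n-c\|,\|x\alpha^n-c_n\|\big)\ge3\rho\ \ (n\ge n_0).
\end{equation}

Fix an integer $M\ge1/\rho$.
Choose $\delta^{(1)},\dots,\delta^{(k)}\in W_\rho$ such that each element of $W_\rho$ is within $1/M$ of one of them in the coordinates $1,\dots,M$.
Let $m_0=0$.
By the definition of~$\Omega$, we can choose successively $v_i\in\R$ and integers $m_i>m_{i-1}$, $1\le i\le k$, such that
\[
\|v_i\alpha^n-\delta^{(i)}_n\|\le1/M\ \ \mbox{for}\ -m_{i-1}\le n\le M, \qquad |v_i|\,\alpha^{-m_i}\le\rho.
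\]
Take $N\ge m_k+n_0$ so large that the numbers $u_i=v_i\alpha^{-N}$ satisfy $|u_i|\alpha^{n_0}\le\min(\eta,r/2)$.
The windows $D_i=[N-m_i,N-m_{i-1})$ are disjoint, and
\[
\|u_i\alpha^n\|\le2\rho \quad\mbox{for all $n\le N$ with $n\notin D_i$}.
\]
Let $x$ satisfy \eqref{e:two} with $c_n=c-u_i\alpha^n$ for $n\in D_i$, $1\le i\le k$, and $c_n=c$ otherwise.
Then each of the numbers $y=x+u_i$ lies in $[y_0-r,y_0+r]$ and satisfies~\eqref{e:past}.
Indeed, $\|y\alpha^n-c\|$ is at least $2\eta-\eta$ for $n<n_0$, at least $3\rho$ for $n\in D_i$, and at least $3\rho-2\rho$ for the other $n\le N$.
Moreover, for each $\delta\in W_\rho$, one of these numbers satisfies
\[
\|y\alpha^{N+n}-x\alpha^{N+n}-\delta_n\|\le2/M \quad\mbox{for all}\ 1\le n\le M.
\]
Here, $x$ and $N$ depend on $M$ but not on~$\delta$.
Any limit point $\omega$ of $(x\alpha^{N+n})_{n\in\Z}$ as $M\to\infty$ has thus the required property.
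\end{proof}

It remains to solve a problem in the group~$\Omega$.
This is where condition~(i) is used.

\begin{lemma}\label{l:group}
Suppose that no power $\alpha^k$, $k\ge1$, is an integer, and let $\rho>0$.
There is $\kappa>0$ such that, for all $\omega\in\Omega$, $c,z\in\TT$, $\eps>0$, there are $\delta\in W_\rho$ and $T\ge1$ with
\[
\|\omega_T+\delta_T-z\|\le\eps, \qquad \|\omega_n+\delta_n-c\|\ge\kappa\ \ \mbox{for all}\ n\ge1,\ n\ne T.
\]
\end{lemma}

\begin{proof}
Assume first that $\alpha$ is not an algebraic integer, i.e., $2\le a\le\infty$.
Fix $T\ge1$ with $\alpha^{-T}\le\rho$.
By~\eqref{e:steer}, there is $\delta'\in\Omega_0$ with $\|\omega_n+\delta'_n-c\|\ge\frac14$ for $1\le n<T$ and $\|\omega_T+\delta'_T-z\|\le\frac14$.
Add to $\delta'$ the sequence $(v\alpha^{n-T})_n$, where $|v|\le\frac14$ and $\omega_T+\delta'_T+v=z$.
By~\eqref{e:steer} again, we can then add an element of $\Omega_T$ so that the resulting $\delta$ satisfies $\|\omega_n+\delta_n-c\|\ge\frac14$ for all $n>T$.
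This proves the lemma with $\kappa=\frac14(1-\frac1\alpha)$.

\smallskip
Assume next that $\alpha$ has a conjugate $\beta$ with $|\beta|\ge1$, $|\beta|\ne\alpha$.
Fix $T$ as above, take $|v|\le\frac12$ with $\omega_T+v=z$, and put
\[
\delta_n=v\alpha^{n-T}+\re\big((\beta^{n-T}-\alpha^{n-T})\,w\big), \qquad w\in\CC,\ |w|\le\rho/4.
\]
Then $\delta\in W_\rho$ and $\omega_T+\delta_T=z$.
The numbers $\beta^{n-T}-\alpha^{n-T}$, $n\ge1$, $n\ne T$, are nonzero and their moduli are asymptotic to $\max(\alpha,|\beta|)^{n-T}$.
They form a sparse family, and Lemma~\ref{l:avoid} provides $\kappa$ and~$w$.

\smallskip
In the remaining case, $P$ is monic and each of its roots has modulus $\alpha$ or less than~$1$.
By \cite{Ferguson}, an irreducible integer polynomial with exactly $k$ roots on a circle $|X|=\alpha$, at least one of them real, is a polynomial in~$X^k$.
Hence $P(X)=Q(X^k)$, where $Q$ is the minimal polynomial of a Pisot number~$\alpha^k$, which is irrational by assumption.
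A sequence $\omega$ is in $\Omega$ if and only if each of the subsequences $(\omega_{kn+i})_n$, $-k<i\le0$, is in the group of~$\alpha^k$.
The lemma for $\alpha$ thus follows from that for~$\alpha^k$, applied with $(z,\eps)$ to one subsequence and with $(c+\frac12,\frac14)$ to the others.

So let $\alpha$ be a Pisot number with a conjugate $\beta\ne\alpha$.
The family $(\beta^n-\alpha^n)_{n\in\Z\setminus\{0\}}$ is sparse.
Lift $z$ to~$\R$.
By Lemma~\ref{l:avoid}, there is $\kappa_1>0$, depending only on~$\alpha$, such that some $\omega^*\in\Omega$ of the form $\omega^*_n=z\alpha^n+\re((\beta^n-\alpha^n)w)$ satisfies
\[
\omega^*_0=z, \qquad \|\omega^*_n-c\|\ge2\kappa_1\ \ \mbox{for all}\ n\ne0.
\]
We connect $\omega$ to a shift of~$\omega^*$.
Let $u=\alpha+b$, with an integer $b$ so large that $1<|\frac{\alpha+b}{\beta+b}|<|\frac\alpha\beta|$.
Then $u\alpha^n$ differs from its conjugate $(\beta+b)\beta^n$, and is thus irrational, for all $n\in\Z$.
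Let $\mu<1$ be an upper bound for $1/\alpha$ and for the moduli of the conjugates other than~$\alpha$.
There is $C$ such that $|u|\le C$, $\|u\alpha^n\|\le C\mu^n$ for $n\ge0$, and such that each $\chi\in\Omega$ satisfies
\begin{equation}\label{e:stable}
\|\chi_n-v\alpha^n\|\le C\mu^n\ \ \mbox{for all}\ n\ge0, \quad\mbox{for some}\ v\in[-C,C].
\end{equation}
Indeed, since $P$ is monic, $(\chi_n)_{n\ge0}$ lifts to a real solution of the recurrence with $d$ initial values in $[0,1)$.
Fix $L\ge1$ with $C(2L+1)\mu^L\le\min(\rho,\kappa_1)$, and put
\[
\kappa_2=\tfrac12\min\{\|ju\alpha^{n-L}\| \,:\, 1\le j,n\le2L\}>0.
\]
Take $T>2L$ with $C(2L+1)\mu^{T-L}\le\eps$, and let $v$ be given by \eqref{e:stable} for $\chi_n=\omega^*_{n+L-T}-\omega_{n+L}$.
For $0\le j\le2L$, the sequence $\delta_n=(v+ju)\alpha^{n-L}$ is in~$W_\rho$, and
\[
\|\omega_n+\delta_n-\omega^*_{n-T}\|\le C(2L+1)\mu^{n-L} \quad\mbox{for all}\ n\ge L.
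\]
This gives the required inequalities for $n>2L$, with $\kappa=\min(\kappa_1,\kappa_2)$.
For each $n\in\{1,\dots,2L\}$, at most one $j$ satisfies $\|\omega_n+\delta_n-c\|<\kappa_2$.
Therefore, one of the $2L+1$ values of $j$ is suitable for all~$n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By~\eqref{e:universal}, (ii) implies (iii), which implies~(iv).
Proposition~\ref{p:lower} with $q=1$ shows that (iv) implies~(i).

Assume~(i).
Take $\rho$ from Proposition~\ref{p:main} and $\kappa$ from Lemma~\ref{l:group}, put $r=\kappa/4$, and let $\eta\le\kappa/2$ be as in Proposition~\ref{p:main}.
We show that $1-2\eta$ is a universal length.
Let $F$ be a closed set containing $\{x\in\TT:\|x-c\|\ge\eta\}$ for some~$c$, and let $\cJ$ be the family of all intervals $J=[y_0-2r,y_0+2r]$.

Given $J\in\cJ$, $z\in F$, $\eps>0$, take $\omega$ from Proposition~\ref{p:main} and then $\delta,T$ from Lemma~\ref{l:group}.
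Choose $m>T$ with $2r\alpha^{T-m}\le\min(\eps,r)$, and let $y,N$ be as in Proposition~\ref{p:main}.
Let $J'\in\cJ$ have centre $y\alpha^{N+m}$, and let $y'\in\alpha^{-N-m}J'$.
Then $|y'-y|\le r$, thus $y'\in J$.
We have $|y'-y|\alpha^n\le\eps$ for $n\le N+T$ and $|y'-y|\alpha^n\le\kappa/2$ for $n\le N+m$.
Hence \eqref{e:past} and \eqref{e:future} give that $\|y'\alpha^{N+T}-z\|\le3\eps$, and that $\|y'\alpha^n-c\|\ge\eta-\eps$ for all other $0\le n<N+m$.
All these points are within $3\eps$ of~$F$, and Lemma~\ref{l:nested} applies.
\end{proof}

\section{Beginning of Hall's ray}\label{sec:beginning}
The ray obtained in Section~\ref{sec:ray} is short.
For $\alpha>3$ not an algebraic integer, a different method gives an explicit ray, which is the longest possible one for many rational bases.
Recall that $a$ is the leading coefficient of the minimal polynomial, with $1/a=0$ for transcendental~$\alpha$.

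\begin{theorem}\label{t:beginning}
Every $\lambda<1$ with $\lambda\ge\frac1a$ and $\lambda>\frac2{\alpha-1}$ is a universal length for~$\alpha$.
In particular,
\[
\frac1{2\alpha+2}\le t_\alpha\le\frac1{\alpha-1} \quad\mbox{for all transcendental $\alpha>1$}.
\]
If $p,q$ are coprime integers with $q\ge2$, $p>2q^2+q$, then $\cL_{p/q}$ is the union of $[\frac1{2q},\frac12]$ and a nowhere dense null set, thus
\[
t_{p/q}=\frac1{2q}.
\]
\end{theorem}

For fixed $c\in\R$ and $\sigma>0$, a \emph{path} is a sequence $x_0,x_1,\dots$ in $c+\Z$ with $|x_{n+1}-\alpha x_n|\le\sigma$ for all~$n$.
Paths confine $\xi\alpha^n$ to an arc, as in \cite{Tijdeman}.
The following proposition replaces Proposition~\ref{p:main}.
We prove it by rounding at random.
The use of Poisson summation for random rounding is familiar from quantization theory \cite{GS}, and the treatment of the infinite product is modelled on that for Bernoulli convolutions \cite{Salem}.
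The point here is that the rounding rule can be chosen so that the frequencies also follow a Markov chain.

\begin{proposition}\label{p:rounding}
Let $\alpha>1$, $\sigma>1$, $x_0\in c+\Z$.
There is $\omega\in\Omega$ such that $\omega+\Omega_0$ is contained in the closure of the set of points $(x_N\alpha^n)_{n\in\Z}$, where $x_0,\dots,x_N$ is a path.
\end{proposition}

\begin{proof}
Write $e(s)=\exp(2\pi is)$ and $\hat f(z)=\int f(s)e(zs)\,ds$.
Let $\Delta(s)=\max(1-|s|,0)$, let $\phi$ be the uniform probability density on $[1-\sigma,\sigma-1]$, and let $g=\Delta*\phi$.
Then $g$ vanishes outside $[-\sigma,\sigma]$, we have $\hat\Delta(z)=(\frac{\sin\pi z}{\pi z})^2\ge0$, and
\begin{equation}\label{e:stochastic}
\sum_{k\in\Z}g(s+k)=1, \qquad \sum_{k\in\Z}\hat\Delta(s+k)=1 \qquad\mbox{for all}\ s\in\R.
\end{equation}
By the first identity, we can define a random path by letting $x_{n+1}$ be $x\in c+\Z$ with probability $g(x-\alpha x_n)$.
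Since $g$ is continuous and $\hat g(z)=O(z^{-2})$, Poisson summation gives, for $\zeta\in\R$,
\[
\mathbb{E}\big(e(\zeta x_{n+1})\,\big|\,x_n\big)=\sum_{k\in\Z}e(-kc)\,\hat g(\zeta+k)\,e\big(\alpha(\zeta+k)x_n\big).
\]
The numbers $M_N(\zeta)=|\mathbb{E}\,e(\zeta x_N)|$ therefore satisfy $M_0(\zeta)=1$ and
\[
M_N(\zeta)\le\sum_{z\in\zeta+\Z}\hat\Delta(z)\,|\hat\phi(z)|\,M_{N-1}(\alpha z).
\]
By the second identity in~\eqref{e:stochastic}, we can define a Markov chain by choosing $z_1\in\zeta+\Z$ and then $z_{n+1}\in\alpha z_n+\Z$, where each value $z$ has probability $\hat\Delta(z)$.
Iterating the last inequality, we get
\begin{equation}\label{e:dual}
M_N(\zeta)\le\mathbb{E}\prod_{n=1}^N|\hat\phi(z_n)|.
\end{equation}

Suppose that the product does not tend to $0$ for some trajectory~$(z_n)$.
Then $|\hat\phi(z_n)|\to1$, thus $z_n\to0$.
The integers $z_{n+1}-\alpha z_n$ then vanish for large~$n$, and $\alpha>1$ implies that $z_n=0$ for large~$n$.
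As $z_n\in\alpha^{n-1}(\zeta+\Z[1/\alpha])$, this gives $\zeta\in\Z[1/\alpha]$.
By \eqref{e:dual} and dominated convergence, we obtain that $M_N(\zeta)\to0$ for all $\zeta\notin\Z[1/\alpha]$.

Let $\nu$ be a weak limit point of the distributions of $(x_N\alpha^n)_{n\in\Z}$ on~$\Omega$ as $N\to\infty$.
Each character of $\Omega$ has the form $\omega\mapsto e(\sum_nk_n\omega_n)$, with finitely many nonzero $k_n\in\Z$, and it depends only on $\zeta=\sum_nk_n\alpha^n$.
If $\zeta\in\Z[1/\alpha]$, then it is trivial on~$\Omega_0$.
Otherwise, its integral with respect to $\nu$ is zero.
Hence $\nu$ is invariant under translation by~$\Omega_0$, and we can take any $\omega$ in the support of~$\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:beginning}]
The statements on $t_\alpha$ and $\cL_{p/q}$ follow from the first one, from \eqref{e:universal} and from Proposition~\ref{p:lower}; for $\alpha=p/q$, the inequality $\frac1q>\frac2{\alpha-1}$ means that $p>2q^2+q$.

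For the first statement, note that $\alpha>3$.
Put $b=a$ if $\alpha$ is algebraic, and let $b\ge1/\lambda$ be any integer otherwise.
Let $F$ be a closed set containing $I=[c-\frac\lambda2,c+\frac\lambda2]$ modulo~$1$, and let $\cJ$ consist of the intervals $J_x=[x-\frac\lambda2,x+\frac\lambda2]$, $x\in c+\Z$.
For $\sigma=\lambda(\alpha-1)/2>1$, each path satisfies
\begin{equation}\label{e:path}
J_{x_{n+1}}\subseteq\alpha J_{x_n}.
\end{equation}
Let $J_{x_0}\in\cJ$, $z\in F$, $\eps>0$, and take $\omega$ from Proposition~\ref{p:rounding}.
As $\alpha\lambda>1$, there is a closed interval $V_1\subset(-\frac\lambda2,\frac\lambda2)$ of positive length with $\|\omega_1+v\alpha-z\|\le\eps$ for all $v\in V_1$.

Starting with $\delta=0$, we perform the following step for $n=2,3,\dots$
Let $U$ be a lift to $\R$ of the interval $\omega_n+\delta_n+\alpha^nV_{n-1}$.
The translates $I+j/b$, $j\in\Z$, cover~$\R$.
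If $U$ contains one of them, let $V_n\subseteq V_{n-1}$ be the interval that is mapped onto it; this step is then the last one.
Otherwise, $U$ is covered by two consecutive translates, and we choose a closed interval $V_n\subseteq V_{n-1}$ with $|V_n|\ge|V_{n-1}|/2$ that is mapped into one of them.
In both cases, we use \eqref{e:free} to add to $\delta$ an element of $\Omega_{n-1}$ that moves the chosen translate onto $I$ modulo~$1$.
Since $\alpha>2$, the length of $U$ grows exponentially, so the process ends at some step~$m$.
We obtain $\delta\in\Omega_0$ such that
\[
\omega_n+\delta_n+v\alpha^n\in I \pmod 1 \quad\mbox{for all}\ v\in V_m,\ 2\le n\le m.
\]
Moreover, $\delta_1=0$, $\alpha^m|V_m|=\lambda$, and the midpoint $v_0$ of $V_m$ satisfies $\omega_m+\delta_m+v_0\alpha^m=c$ in~$\TT$.

For $\eps'>0$, Proposition~\ref{p:rounding} gives a path with $\|x_N\alpha^n-\omega_n-\delta_n\|\le\eps'$ for $1\le n\le m$.
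Then some $x\in c+\Z$ is within $\eps'$ of $(x_N+v_0)\alpha^m$, and $\alpha^{-m}J_x$ is a translate of $x_N+V_m$ by at most $\eps'\alpha^{-m}$.
For small $\eps'\le\eps$, we thus have $\alpha^{-m}J_x\subseteq J_{x_N}$.
Let $y\in\alpha^{-N-m}J_x$.
By~\eqref{e:path}, we have $y\alpha^n\in J_{x_n}$ for $0\le n\le N$.
The point $y\alpha^{N+1}$ is within $3\eps$ of~$z$, and $y\alpha^{N+n}$ is within $2\eps$ of $I$ modulo~$1$ for $2\le n\le m$.
Hence Lemma~\ref{l:nested} applies.
\end{proof}

\section{Salem numbers}\label{sec:salem}
A Salem number is an algebraic integer $\alpha>1$ whose other conjugates are $1/\alpha$ and numbers $\beta_1,\bar\beta_1,\dots,\beta_k,\bar\beta_k$ on the unit circle, with $k\ge1$.
In contrast to the classical spectra, its spectrum passes directly from a countable set to the ray.

\begin{theorem}\label{t:salem}
Let $\alpha$ be a Salem number.
Then $[\ell_\alpha(\xi),\frac12]\subseteq\cL_\alpha$ for every real $\xi\notin\Q(\alpha)$.
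We have
\[
0<t_\alpha=\inf\{\ell_\alpha(\xi) \,:\, \xi\in\R\setminus\Q(\alpha)\}<\tfrac12,
\]
and $\cL_\alpha\cap[0,t_\alpha]$ is a countable dense subset of $[0,t_\alpha]$.
In particular, $\cL_\alpha$ is not closed.
\end{theorem}

For $w\in\CC^k$, write $w\beta^n=(w_j\beta_j^n)_{1\le j\le k}$ and $S(w)=\re(w_1+\dots+w_k)$, and let $|w|$ be the Euclidean norm.
For fixed $\xi\notin\Q(\alpha)$, we say that $y\in\R$ has \emph{state} $(n,w,s)\in\Z\times\CC^k\times\R$ if
\[
y\alpha^i\equiv\xi\alpha^{n+i}+S(w\beta^{n+i})+s\alpha^{-i} \pmod 1 \quad\mbox{for all}\ i\ge0.
\]
Then $\alpha y$ has state $(n+1,w,s/\alpha)$.
The following lemma allows us to change $w$ by small jumps.
Its implied constants depend only on~$\alpha$.

\begin{lemma}\label{l:loops}
For each $\eps>0$, there are arbitrarily large $m$, integers $n_1,n_2>m$, and maps $g_1,g_2:\CC^k\to\CC^k$ with the following properties.
If $y$ has state $(n_j,w,s)$, then some number $y+O(\eps)$ has state $(m,g_j(w),s+O(\eps))$.
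We have $|g_j(w)-w|=O(\eps)$ for $|w|\le2$.
All orbits of the semigroup generated by $g_1,g_2$ are unbounded.
\end{lemma}

\begin{proof}
By compactness, there is an infinite set $A$ of positive integers such that, for all $m,n\in A$, we have $|\beta_j^m-\beta_j^n|\le\eps$ for $1\le j\le k$, and the numbers $f_i=\langle\xi\alpha^{m+i}\rangle-\langle\xi\alpha^{n+i}\rangle$ satisfy $|f_i|\le\eps$ for $0\le i<2k+2$.
Fix $m\in A$, and let $n\in A$, $n>m$.
Extend $(f_i)$ to a real solution of the recurrence with characteristic polynomial~$P$.
Then
\[
f_i=v\alpha^i+S(b\beta^i)+v'\alpha^{-i}, \quad\mbox{with}\ v,v'\in\R,\ b\in\CC^k\ \mbox{of size}\ O(\eps).
\]
The solution $\xi(\alpha^m-\alpha^n)\alpha^i-f_i$ has integer initial values, so it consists of integers.
Hence, if $y$ has state $(n,w,s)$, then $y+v$ has state $(m,g(w),s-v')$, where $g(w)=(w\beta^n-b)\beta^{-m}$.
Clearly, $|g(w)-w|=O(\eps)$ for $|w|\le2$.

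This integer solution is equal to $\mathrm{Tr}_{\Q(\alpha)/\Q}(u\alpha^i)$ for some $u\in\Q(\alpha)$.
Let $\iota:\Q(\alpha)\to\CC$ be the embedding with $\iota(\alpha)=\beta_1$.
Comparing coefficients, we get $u=\xi(\alpha^m-\alpha^n)-v$ and $b_1=-2\iota(u)$.
On the first coordinate, $g$ is thus the rotation with multiplier $\beta_1^{n-m}$ and centre
\[
\frac{b_1}{\beta_1^n-\beta_1^m}=2\iota(\gamma_n), \quad\mbox{where}\quad \gamma_n=\frac u{\alpha^m-\alpha^n}=\xi-\frac v{\alpha^m-\alpha^n}.
\]
The numbers $\gamma_n\in\Q(\alpha)$ tend to $\xi\notin\Q(\alpha)$, so there are $n_1,n_2\in A$ giving distinct centres.
Since $\beta_1$ is not a root of unity, the positive powers of each of the two rotations approximate the half-turn about its centre.
The product of these half-turns is a nontrivial translation, hence all orbits are unbounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:salem}]
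Let $\xi\notin\Q(\alpha)$ and $\ell_\alpha(\xi)<t\le\frac12$.
Put
\[
\Phi_n(w)=|\langle\xi\alpha^n\rangle+S(w\beta^n)|, \qquad \Phi(w)=\limsup\nolimits_{n\to\infty}\Phi_n(w).
\]
These functions are uniformly Lipschitz, and $\Phi(0)<t$.
The mean of $S(w\beta^n)^2$ over $n$ is $|w|^2/2$, thus $\Phi(w)\ge|w|/\sqrt2-\frac12$.
In particular, $\Phi(w)<t$ implies $|w|\le2$.

We construct real numbers $y_0,y_1,\dots$ together with states satisfying $\Phi(w)<t$, starting from $y_0=\xi$ with state $(0,0,0)$.
We take $y_{j+1}=\alpha y_j$, except that we sometimes modify this number by a jump from Lemma~\ref{l:loops}.
The construction proceeds in stages, for $\eps=1,\frac12,\frac13,\dots$
In each stage, take $m$ from Lemma~\ref{l:loops} larger than the first entry of the current state, and so large that
\begin{equation}\label{e:uniform}
\Phi_n(w)\le\Phi(w)+\eps \quad\mbox{for all}\ n\ge m,\ |w|\le2,
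\end{equation}
and that continuing without jumps leads to a state $(m,w,s)$ with $|s|\le\eps$.
From there, running to $n_1$ or $n_2$ and jumping back to $m$ replaces $w$ by $g_1(w)$ or $g_2(w)$.
Since $s$ is divided by $\alpha$ at each step, it stays $O(\eps)$, however many such loops we make.
By Lemma~\ref{l:loops}, some finite sequence of loops would take $w$ out of the bounded set $\{\Phi<t\}$.
We follow this sequence and stop just before the first loop that does so.
Then $t-O(\eps)\le\Phi(w)<t$.
We end the stage by running without jumps to a state with $\Phi_n(w)\ge\Phi(w)-\eps$.

By~\eqref{e:uniform}, we have $\|y_j\|\le t+O(\eps)$ from the first arrival at $m$ until the corresponding moment of the next stage.
At the end of the stage, we have $\|y_j\|\ge t-O(\eps)$ because $t\le\frac12$.
Hence $\limsup\|y_j\|=t$.
As $v_j=y_{j+1}-\alpha y_j$ tends to~$0$, the number $\xi'=\xi+\sum_{j\ge0}v_j\alpha^{-j-1}$ satisfies $\xi'\alpha^j-y_j\to0$, thus $\ell_\alpha(\xi')=t$.

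This proves the first statement.
Below $\inf_{\xi\notin\Q(\alpha)}\ell_\alpha(\xi)$, the spectrum is countable, so this infimum is~$t_\alpha$.
We have $0<t_\alpha<\frac12$ by Proposition~\ref{p:lower} and Theorem~\ref{t:main}.

The density follows from a classical argument \cite{Salem}.
For $u\in\Z[\alpha]\setminus\{0\}$, let $w\in\CC^k$ be the vector of the images of $2u$ under the embeddings $\alpha\mapsto\beta_j$.
Taking traces gives $u\alpha^n\equiv-S(w\beta^n)+o(1)$ modulo~$1$.
Since $\Z[\alpha]$ has rank $2k+2$, its image in $\CC^k$ is not discrete, so the positive number $h=\limsup|S(w\beta^n)|$ can be made arbitrarily small.
We have $\ell_\alpha(ju)=jh$ for all integers $j\ge0$ with $jh\le\frac12$.
\end{proof}

\section{Examples}\label{sec:examples}
\subsection{Pisot and Salem bases}
No power of an irrational Pisot number is an integer.
By Theorem~\ref{t:main}, all these numbers have a Hall ray, whatever their degree and norm.
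For a Salem number $\alpha>3$, each path with $c=0$, $\sigma=1$ can be extended in at least two ways.
By~\eqref{e:path}, there are uncountably many $\xi$ with $\ell_\alpha(\xi)\le\frac1{\alpha-1}$, and Theorem~\ref{t:salem} gives $t_\alpha\le\frac1{\alpha-1}$.

\subsection{Transcendental bases}
By Theorem~\ref{t:beginning}, each number in $[0.467,0.5]$ is equal to $\limsup\|\xi\pi^n\|$ for some~$\xi$.
For $\alpha=e^\pi$, the spectrum is countable below $0.02$ and contains $[0.046,0.5]$.
For $\alpha=e$, the ray is given by Theorem~\ref{t:main}.
For large~$\alpha$, our two bounds for $t_\alpha$ differ by a factor close to~$2$, and we do not know the true asymptotic behaviour.
Proposition~\ref{p:rounding} does not extend to $\sigma<1$, since the only path starting at $0$ is then constant.

\subsection{Rational bases}
Theorem~\ref{t:beginning} gives $t_{p/2}=\frac14$ for all odd $p\ge11$, and $t_{p/3}=\frac16$ for all $p\ge22$ prime to~$3$.
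The formula $t_{p/q}=\frac1{2q}$ also holds for $q=1$, where it expresses the absence of a ray.
It does not hold for all $p/q$.
Indeed, only countably many $\xi$ satisfy $\|\xi(3/2)^n\|<\frac13$ for all $n\ge0$ \cite{AFS}, and together with Theorem~\ref{t:main} this gives
\[
\tfrac13\le t_{3/2}<\tfrac12.
\]
It remains open whether $t_{3/2}=\frac13$, and whether $t_{p/q}=\frac1{2q}$ for all coprime $p,q$ with $p>q^2$.

\begin{thebibliography}{AFS08}
\bibitem[AFS08]{AFS} S.~Akiyama, C.~Frougny, and J.~Sakarovitch, \emph{Powers of rationals modulo 1 and rational base number systems}, Israel J. Math. \textbf{168} (2008), 53--91.
\bibitem[AK21]{AK} S.~Akiyama and H.~Kaneko, \emph{Multiplicative analogue of Markoff--Lagrange spectrum and Pisot numbers}, Adv. Math. \textbf{380} (2021), 107547.
\bibitem[AKK]{AKK} S.~Akiyama, T.~Kamae, and H.~Kaneko, \emph{Exponential Diophantine approximation and symbolic dynamics}, arXiv preprint.
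\bibitem[Bug12]{Bugeaud} Y.~Bugeaud, \emph{Distribution modulo one and Diophantine approximation}, Cambridge University Press, 2012.
\bibitem[dM80]{deMathan} B.~de Mathan, \emph{Numbers contravening a condition in density modulo 1}, Acta Math. Acad. Sci. Hungar. \textbf{36} (1980), 237--241.
\bibitem[Dub06]{Dubickas} A.~Dubickas, \emph{On the distance from a rational power to the nearest integer}, J. Number Theory \textbf{117} (2006), 222--239.
\bibitem[Fer97]{Ferguson} R.~Ferguson, \emph{Irreducible polynomials with many roots of equal modulus}, Acta Arith. \textbf{78} (1997), 221--225.
\bibitem[FLP95]{FLP} L.~Flatto, J.~C. Lagarias, and A.~D. Pollington, \emph{On the range of fractional parts $\{\xi(p/q)^n\}$}, Acta Arith. \textbf{70} (1995), 125--147.
\bibitem[Fre75]{Freiman} G.~A. Freiman, \emph{Diophantine approximations and the geometry of numbers (Markov's problem)}, Kalinin State University, 1975.
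\bibitem[GS93]{GS} R.~M. Gray and T.~G. Stockham, \emph{Dithered quantizers}, IEEE Trans. Inform. Theory \textbf{39} (1993), 805--812.
\bibitem[Hal47]{Hall} M.~Hall, \emph{On the sum and product of continued fractions}, Ann. of Math. (2) \textbf{48} (1947), 966--993.
\bibitem[Khi26]{Khintchine} A.~Khintchine, \emph{\"Uber eine Klasse linearer diophantischer Approximationen}, Rend. Circ. Mat. Palermo \textbf{50} (1926), 170--195.
\bibitem[KS23]{KS} H.~Kaneko and W.~Steiner, \emph{Markoff--Lagrange spectrum of one-sided shifts}, arXiv preprint, 2023.
\bibitem[Mah68]{Mahler} K.~Mahler, \emph{An unsolved problem on the powers of $3/2$}, J. Austral. Math. Soc. \textbf{8} (1968), 313--321.
\bibitem[Pol79]{Pollington} A.~D. Pollington, \emph{On the density of sequence $\{n_k\xi\}$}, Illinois J. Math. \textbf{23} (1979), 511--515.
\bibitem[Sal63]{Salem} R.~Salem, \emph{Algebraic numbers and Fourier analysis}, Heath, Boston, 1963.
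\bibitem[Tij72]{Tijdeman} R.~Tijdeman, \emph{Note on Mahler's $3/2$-problem}, K. Norske Vidensk. Selsk. Skr. \textbf{16} (1972), 1--4.
\end{thebibliography}
\end{document}
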